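\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\def\cl{{\mathcal L}}
\def\chl{{\sf chiefl}}
\def\mml{{\sf minmaxl}}
\def\ml{{\sf modl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Modular chains and solvability]{An elementary proof of the Shareshian--Woodroofe characterization of finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shareshian and Woodroofe proved that a finite group is solvable exactly when a shortest maximal chain in its subgroup lattice is as long as a longest chain of modular elements. Their proof depends on Schmidt's structure theory of modular subgroups and on the Maier--Schmid theorem. We give a short, self-contained proof that uses neither. The main step is a direct argument that a modular subgroup covers or avoids each chief factor. We also recover their two sharper results, which compare these lengths with the chief length. The deepest fact we use is Burnside's normal complement theorem.
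\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $G$ be a finite group, with subgroup lattice $\cl(G)$. Following J. Shareshian and R. Woodroofe \cite{ShWo}, we compare three numbers: the length $\mml(G)$ of a shortest maximal chain in $\cl(G)$, the length $\ml(G)$ of a longest chain of modular elements of $\cl(G)$, and the chief length $\chl(G)$. (Section \ref{defsec} contains the definitions.) Our purpose is to give a simpler proof of their characterization of solvability.

\begin{thm}[Theorem 1.1 of \cite{ShWo}] \label{concl}
A finite group $G$ satisfies $\mml(G)=\ml(G)$ if and only if it is solvable.
\end{thm}

As in \cite{ShWo}, this is an immediate consequence of three statements about the chief length. We prove all three in full.

\begin{thm}[Theorem 1.2 of \cite{ShWo}] \label{mod}
The equality $\ml(G)=\chl(G)$ holds for all finite groups $G$.
\end{thm}

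\begin{thm}[J. Kohler \cite{Ko}] \label{solv}
Every finite solvable group $G$ satisfies $\mml(G)\leq\chl(G)$.
\end{thm}

\begin{thm}[See Theorem 1.4 of \cite{ShWo}] \label{nonsolv}
Every finite group $G$ satisfies $\mml(G)\geq\chl(G)$. Unless $G$ is solvable, the two sides differ by at least two.
\end{thm}

Our method is to fix one chief series and project subgroups to its factors. Each step of a maximal chain changes exactly one projection, and in a nonsolvable group some projection has to change three times. This gives Theorem \ref{nonsolv} in Section \ref{nsproof}. Every projection of a modular subgroup is trivial or the whole factor, so along a chain of modular subgroups no projection changes twice. This gives Theorem \ref{mod} in Section \ref{modproof}. Theorem \ref{solv} is proved in Section \ref{solvproof}.

\subsection{Background and motivation}

The deep ingredients of \cite{ShWo} occur in the proof of Theorem \ref{mod}, which analyzes a minimal modular subgroup by means of four results quoted from R. Schmidt's book \cite{Sch2}. These are the modularity of the Sylow subgroups of a core-free modular subgroup (5.1.12), the description of modular subgroups of prime power order through permutability and $P$-groups (5.1.9), a criterion for hypercentral embedding (5.2.2), and the theorem of R. Maier and P. Schmid \cite{MaSc} that core-free permutable subgroups lie in the hypercenter (5.2.3). An induction, in which the given chain is replaced by another one, then completes the argument.

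Our main contribution is to replace all of this, the quoted results included, by Lemma \ref{prim} and Proposition \ref{cap}. Rather than determine the structure of a smallest modular subgroup, we take a largest one that meets a given minimal normal subgroup in a proper nontrivial subgroup, and reach a contradiction. The statement of Proposition \ref{cap} is a consequence of the structure theory, by which the chief factors between the core and the normal closure of a modular subgroup are cyclic (see \cite[Section 5.2]{Sch2}). The point is that it has a short proof from the definition.

Several ideas are borrowed. Joining a modular subgroup with a conjugate, and testing it against cyclic groups of prime power order, are devices of Schmidt, and Lemma \ref{prim} is a weak form of his description of maximal modular subgroups (see \cite{Sch1} and \cite[Section 5.1]{Sch2}). Lemma \ref{solmax} combines into one classical argument the two facts \cite[Lemmas 3.1 and 3.2]{ShWo}, which are traced there to R. Baddeley and A. Lucchini \cite[Lemma 3.24]{BaLu}. The index of the projection that changes at a step is the left-modular label of that step; such labels and projections are used by Woodroofe in \cite[Sections 3 and 4]{Wo}. Counting them takes the place of the formula in \cite{ShWo} for the chief length of a maximal subgroup and of the inductions based on it. The argument for Kohler's theorem is standard, and is included to make the proof complete.

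\section{Definitions and notation} \label{defsec}

Throughout, groups are finite. We write $X\vee Y$ for $\langle X,Y\rangle$, and $\cl(X,Y)$ for the interval of subgroups between $X$ and $Y$. The {\it length} of a chain is its number of strict inclusions. The core and the normal closure of $X$ in $G$ are $X_G$ and $X^G$, and $\Phi(G)$ is the intersection of the maximal subgroups of $G$. We count the trivial group as elementary abelian.

Besides Sylow's theorems, the Frattini argument and first properties of $p$-groups and solvable groups, we need only {\it Burnside's theorem} \cite[7.2.1]{KuSt}: a group in which a Sylow $p$-subgroup is central in its normalizer has a normal $p$-complement.

A subgroup $M$ of $G$ is {\it modular} if, for all $X,Y\leq G$,
\begin{align}
(X\vee M)\cap Y&=X\vee(M\cap Y) &&\text{whenever } X\leq Y, \label{m1}\\
(X\vee M)\cap Y&=M\vee(X\cap Y) &&\text{whenever } M\leq Y. \label{m2}
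\end{align}
Normal subgroups are modular by Dedekind's law, and conjugates of modular subgroups are modular. We recall two standard formal consequences of the definition (see \cite[Section 2.1]{Sch2}).

\begin{lemma} \label{formal}
Let $M$ and $K$ be modular subgroups of $G$, and let $U\leq G$.
\begin{enumerate}
\item The map $X\mapsto X\cap U$ is an isomorphism from $\cl(M,M\vee U)$ to $\cl(M\cap U,U)$.
\item The subgroup $J=M\vee K$ is modular.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{m1}) and (\ref{m2}), the map in (1) has inverse $Y\mapsto Y\vee M$. Identity (\ref{m2}) for $J$ follows from the same identity for $M$ and then for $K$. For (\ref{m1}), let $X\leq Y$ and put $Z=X\vee(J\cap Y)$. By (\ref{m1}) for $K$ and (\ref{m2}) for $M$,
\begin{align*}
(X\vee J)\cap(Y\vee M)&=X\vee M\vee(K\cap(Y\vee M))\\
&\leq X\vee(J\cap(Y\vee M))=Z\vee M.
\end{align*}
Hence $(X\vee J)\cap Y\leq(Z\vee M)\cap Y=Z\vee(M\cap Y)=Z$. The opposite inclusion is clear.
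\end{proof}

Given a chief series $1=N_0<\ldots<N_n=G$, the $i$th {\it projection} of $X\leq G$ is
\[
\pi_i(X)=(X\cap N_i)N_{i-1}/N_{i-1}\cong(X\cap N_i)/(X\cap N_{i-1}).
\]
It is {\it full} if it equals $N_i/N_{i-1}$. Each $\pi_i$ preserves inclusion, and $|X|=\prod_i|\pi_i(X)|$. Therefore,
\begin{equation} \label{strict}
X<Y \quad\text{implies}\quad \pi_i(X)<\pi_i(Y)\text{ for some } i.
\end{equation}
Whenever projections appear, such a series has been fixed, so that $n=\chl(G)$.

\section{The proof of Theorem \ref{nonsolv}} \label{nsproof}

\begin{lemma} \label{solmax}
Suppose that $G=HN$, where $H$ is a solvable maximal subgroup, $N$ is normal, and $H\cap N$ is elementary abelian. Then $G$ is solvable.
\end{lemma}

\begin{proof}
Since $H\cap NH_G=(H\cap N)H_G$, we may factor out $H_G$ and assume that $H_G=1$. If $H=1$ then $G$ has prime order, so assume $H\neq1$. Let $P$ be $H\cap N$ if this is nontrivial, and a minimal normal subgroup of $H$ otherwise. Then $P$ is an abelian $p$-group for some prime $p$, and $N_G(P)=H$. The group $K=PN$ is normal in $G$, and
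\[
N_K(P)=H\cap K=P(H\cap N)=P.
\]
So $P$ is a Sylow subgroup of $K$, and Burnside's theorem gives a normal $p$-complement $L$ of $K$. We have $L\lhd G$, and $L\neq1$ because $P$ is not normal in $G$.

Take a prime $q$ dividing $|L|$. The number of Sylow $q$-subgroups of $L$ is prime to $p$, so $P$ normalizes one of them, say $Q$. It normalizes no other. Indeed, if $P$ normalizes $Q^k$ with $k\in L$, then Sylow's theorem in $N_K(Q)$ gives $s\in N_K(Q)$ with $P^{k^{-1}}=P^s$. Thus $sk\in N_K(P)=P$, and $Q^k=Q^{sk}=Q$. It follows that $H$ normalizes $Q$. As $H\cap K=P$, we have $Q\not\leq H$. Hence $G=HQ$ with $Q\lhd G$, and $G$ is solvable.
\end{proof}

\begin{lemma} \label{step}
Let $X$ be a maximal subgroup of $Y\leq G$. Then $\pi_i(X)\neq\pi_i(Y)$ for exactly one $i$, and this $i$ has the following properties.
\begin{enumerate}
\item If $X$ is solvable and $\pi_i(X)$ is elementary abelian, then $Y$ is solvable.
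\item If $Y$ is solvable and $\pi_i(X)=1$, then $\pi_i(Y)$ is elementary abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be least with $Y\cap N_i\not\leq X$, so that $Y=X(Y\cap N_i)$. Then $Y\cap N_k$ equals $X\cap N_k$ for $k<i$, and equals $(X\cap N_k)(Y\cap N_i)$ for $k>i$. In both cases $\pi_k(X)=\pi_k(Y)$. The first assertion now follows from (\ref{strict}).

Let bars denote images modulo $Y\cap N_{i-1}$, which lies in $X$. The normal subgroup $N=\overline{Y\cap N_i}$ of $\overline Y$ satisfies
\[
\overline Y=\overline XN,\qquad N\cong\pi_i(Y),\qquad \overline X\cap N\cong\pi_i(X).
\]
So (1) follows from Lemma \ref{solmax}. In (2), $N$ is complemented by a maximal subgroup, and is therefore minimal normal in the solvable group $\overline Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsolv}]
Along a maximal chain $1=X_0<\ldots<X_r=G$, each of the $n$ projections goes from trivial to full, and each step changes just one of them. Thus $r\geq n$.

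If $G$ is not solvable, let $X_j$ be the first nonsolvable term, and let $\pi_i$ be the projection that changes from $X_{j-1}$ to $X_j$. Consider
\[
1=\pi_i(X_0)\leq\pi_i(X_1)\leq\ldots\leq\pi_i(X_{j-1}).
\]
The last term is not elementary abelian, by Lemma \ref{step}(1), while the first nontrivial term is, by Lemma \ref{step}(2). So $\pi_i$ changes at least twice before step $j$, and at least three times in all. Hence $r\geq n+2$.
\end{proof}

\section{The proof of Theorem \ref{mod}} \label{modproof}

\begin{lemma} \label{prim}
Let $V$ be a proper subgroup of a group $N$. Suppose that $U\cap V$ is maximal in $U$ for every subgroup $U$ of $N$ not contained in $V$. Then $N$ has a nontrivial abelian quotient.
\end{lemma}

\begin{proof}
Let $A\neq1$ be the permutation group induced by $N$ on the cosets of $V$. The hypothesis holds for all conjugates of $V$, so every subgroup of $A$ is primitive on each of its nontrivial orbits.

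Let $p$ be the least prime dividing $|A|$, let $P$ be a Sylow $p$-subgroup of $A$, and let $\Delta$ be an orbit of $B=N_A(P)$ on which $P$ acts nontrivially. Since $B$ is primitive on $\Delta$, its normal subgroup $P$ is transitive on $\Delta$, hence also primitive. As maximal subgroups of $P$ have index $p$, we get $|\Delta|=p$. The order of the group induced by $B$ on $\Delta$ divides $p!$ and has no prime factor below $p$, so it is $p$. Thus $[B,P]$ acts trivially on every orbit of $B$, that is, $P\leq Z(B)$. By Burnside's theorem, the abelian group $P$ is a quotient of $A$.
\end{proof}

We come to the main step.

\begin{prop} \label{cap}
If $N$ is a minimal normal subgroup of $G$ and $M$ is modular in $G$, then $M\cap N$ is $1$ or $N$.
\end{prop}

\begin{proof}
Fix $N$, suppose that $M$ is a counterexample of largest order, and put $W=M\cap N$. Neither $W$ nor $M$ is normal in $G$. We claim that every subgroup $U$ not contained in $N_G(M)$ satisfies
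\begin{equation} \label{key}
MN\leq M\vee U \qquad\text{and}\qquad U\cap MN\not\leq M.
\end{equation}
Indeed, choose $u\in U$ with $M^u\neq M$. The subgroup $M\vee M^u$ is modular by Lemma \ref{formal}(2), is larger than $M$, and meets $N$ nontrivially. It therefore contains $N$, which gives the first assertion. By (\ref{m2}) we then have $M\vee(U\cap MN)=MN\neq M$, which gives the second.

\smallskip
{\it Step 1: $N$ is an elementary abelian $p$-group and $|N:W|=p$.}
Elements of prime power order generate $G$, so one of them, say $x$, lies outside $N_G(M)$. The subgroups of $\langle x\rangle$ form a chain. By Lemma \ref{formal}(1), so does $\cl(M,M\vee\langle x\rangle)$, and by (\ref{key}), so does $\cl(M,MN)$. Let $V$ be the term just below $MN$ in this last chain; note that $N\not\leq V$. If $U\leq N$ and $U\not\leq V$, then $M\vee U=MN$, so $U\cap V$ is maximal in $U$ by Lemma \ref{formal}(1). Thus Lemma \ref{prim} applies to $V\cap N<N$. Being minimal normal and not perfect, $N$ is an elementary abelian $p$-group for some prime $p$. Since $\cl(W,N)\cong\cl(M,MN)$ is a chain, $|N:W|=p$.

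\smallskip
{\it Step 2: For $q\neq p$, every Sylow $q$-subgroup $Q$ of $G$ centralizes $N$.}
As $|MN:M|=p$, some $N$-conjugate of $M$ contains $Q\cap MN$. Replacing $M$ by this conjugate changes neither $W$ nor $MN$, and preserves (\ref{key}). So we may assume that $Q\cap MN\leq M$. By (\ref{key}), $Q$ normalizes $M$, and hence $W$. Since $Q$ was arbitrary, $Q^G$ normalizes $W$.

The Frattini argument gives $G=Q^GN_G(Q)$. Therefore $N_G(Q)$ does not normalize $W$, and so does not normalize $M$. By (\ref{key}), it contains an element $y=mv$ with $m\in M$ and $v\in N\setminus W$. For each $g\in Q$ we have $m^g\in M$ and
\[
m^g(v^gv^{-1})m^{-1}=y^gy^{-1}=g^{-1}(ygy^{-1})\in MN\cap Q\leq M.
\]
Hence $v^gv^{-1}\in M\cap N=W$. As $vW$ generates $N/W$, the group $Q$ centralizes $N/W$. Again $Q$ was arbitrary, so $[N,Q^G]\leq W<N$. But $[N,Q^G]$ is normal in $G$, so it is trivial.

\smallskip
By Step 2, $G$ acts on the $p$-group $N$ as a $p$-group, whence $N\cap Z(G)\neq1$. Thus $N\leq Z(G)$ and $W\lhd G$, a contradiction.
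\end{proof}

\begin{proof}[Proof of Theorem \ref{mod}]
A chief series consists of modular subgroups, so $\ml(G)\geq n$. If $M$ is modular in $G$, then so is $MN_{i-1}$ by Lemma \ref{formal}(2). Hence $MN_{i-1}/N_{i-1}$ is modular in $G/N_{i-1}$. Its intersection with $N_i/N_{i-1}$ is $\pi_i(M)$, which is therefore trivial or full by Proposition \ref{cap}. By (\ref{strict}), the number of full projections grows at each step of a chain of modular subgroups. So $\ml(G)\leq n$.
\end{proof}

\section{The proofs of Theorems \ref{solv} and \ref{concl}} \label{solvproof}

\begin{proof}[Proof of Theorem \ref{solv}]
Let $G\neq1$ be solvable. By induction on $|G|$, it suffices to find a maximal subgroup $H$ with $\chl(H)<n$.

Let $K/\Phi(G)$ be a minimal normal subgroup of $G/\Phi(G)$. It is a $p$-group for some prime $p$; let $P$ be a Sylow $p$-subgroup of $K$. The Frattini argument gives $G=KN_G(P)=\Phi(G)N_G(P)$, so $P\lhd G$. Since $P\not\leq\Phi(G)$, we have $G=HP$ for some maximal subgroup $H$.

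A minimal normal subgroup of $G$ either meets $P$ trivially or lies in $Z(P)$, and so is centralized by $P$. The same holds in each quotient of $G$, so $P$ centralizes every $N_i/N_{i-1}$. Consequently $N_i/N_{i-1}$ has no proper nontrivial $H$-invariant subgroup. Thus each $\pi_i(H)$ is trivial or full, and when it is full, $(H\cap N_i)/(H\cap N_{i-1})$ is a chief factor of $H$. By (\ref{strict}) they are not all full, so $\chl(H)<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concl}]
Theorems \ref{solv} and \ref{nonsolv} show that $\mml(G)=\chl(G)$ precisely when $G$ is solvable, and Theorem \ref{mod} identifies $\chl(G)$ with $\ml(G)$.
\end{proof}

\end{document}
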